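\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}
\usepackage{titlesec}

\titleformat{\section}{\normalsize\bfseries}{\thesection}{1em}{}

\theoremstyle{plain}
\newtheorem{PropSub}[subsection]{Proposition}
\newtheorem{LemSub}[subsection]{Lemma}
\newtheorem{CorSub}[subsection]{Corollary}
\newtheorem{ThmSub}[subsection]{Theorem}

\theoremstyle{definition}
\newtheorem{DefSub}[subsection]{Definition}
\newtheorem{RemSub}[subsection]{Remark}

\DeclareMathOperator{\Ev}{Ev}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BornMeas}{\mathbf{BornMeas}}
\newcommand{\subs}{\subseteq}
\newcommand{\lt}{\leqslant}
\newcommand{\gt}{\geqslant}

\begin{document}

\title{\large \textbf{The monad of vector-valued integration via operators}}
\author{Claude}
\date{Autonomous unpublished manuscript}
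\maketitle

\begin{abstract}
We give a short proof of Lucyshyn-Wright's theorems that the finite signed measures of bounded support form a monad $\MM$ on measurable bornological sets, and that every Banach space with enough Pettis integrals is an $\MM$-algebra. We show that morphisms $T \to MX$ are the same as certain linear operators between spaces of real functions. Since operators compose, $\MM$ is induced by an adjunction, and none of its laws needs checking. We also give direct proofs that $\MM$-algebras are convex bornological vector spaces with a linear integral, and that they include the separable and the reflexive Banach spaces.
\end{abstract}

\section{Introduction}

A measure can be viewed as a function of sets or as a functional on functions. On the first view, averaging a family of measures is a construction, whose countable additivity and associativity have to be proved. On the second, it is the composition of two linear maps. The purpose of this paper is to show that the second view removes most of the work from the foundations of the algebraic theory of vector-valued integration.

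That theory is due to Lucyshyn-Wright \cite{LW1}. It concerns sets $X$ carrying a sigma-algebra and a bornology, and the spaces $MX$ of finite signed measures supported by bounded subsets of $X$. Its main results are that $M$ underlies a monad $\MM$ \cite[9.1]{LW1}, and that a Banach space with enough Pettis integrals is an $\MM$-algebra \cite[13.6]{LW1}. They are accompanied by the results that every $\MM$-algebra is a convex bornological vector space with linear integration operations \cite[11.7, 12.10]{LW1}, and that separable and reflexive Banach spaces are examples \cite[13.7]{LW1}. We prove all of these, for the same monad and under the same hypotheses, as \ref{thm:monad}, \ref{thm:pettis}, \ref{thm:algebras} and \ref{thm:examples}, respectively.

The construction of $\MM$ in \cite{LW1}, which is the only earlier one known to us, occupies Sections 3--9 of that paper. It develops the restriction of signed measures to non-measurable subsets and describes $MX$ as a direct limit of Banach spaces. It then treats the functor, the unit and the multiplication in turn. For the multiplication it proves countable additivity, bounded support, a Fubini-type identity, measurability, boundedness and naturality, after which the three monad laws are verified.

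We replace all of this by one correspondence. Let $FX$ be the space of measurable real functions on $X$ that are bounded on bounded sets. The two conditions that $\mu$ be supported by $B$ and that $\|\mu\| \lt \gamma$ together amount to the single inequality
$$\left|\int f\,d\mu\right| \lt \gamma \sup_{x \in B}|f(x)| \qquad (f \in FX),$$
whether or not $B$ is measurable. It follows that morphisms $T \to MX$ correspond to the linear maps $FX \to FT$ that obey estimates of this kind and preserve bounded pointwise limits. Such maps are closed under composition, so the correspondence is an adjunction, and its monad is $\MM$. The argument invokes the Dominated Convergence Theorem once. The change-of-variables formula and the Fubini-type identity come out as consequences. For a Banach space $X$, the structure map $MX \to X$ is then just the restriction of functionals from $FX$ to $X^*$, and the displayed inequality shows that it preserves boundedness, a step for which \cite{LW1} uses the Bipolar Theorem.

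Apart from elementary facts about measures and Banach spaces (the Hahn decomposition, approximation by simple functions, dominated convergence, the Hahn--Banach Theorem), we use only the formal fact about adjunctions recalled in \ref{rem:adjunction}. No result of \cite{LW1} is assumed.

The ideas that we combine have clear precedents. The duality between kernels and operators is classical; see Kunze \cite{Ku} for bounded complex kernels. For probabilities it is the predicate-transformer semantics of Kozen \cite{Ko}, which Jacobs \cite{J1} related to the Giry monad \cite{G}; Jacobs \cite{J2} also derives many monads from dual adjunctions. Sturtz \cite{S} and Avery \cite[\S 3]{Av} describe probability measures by their integration functionals, and our Lemma \ref{thm:functionals} is a signed, bornological version of that description. Avery transports a monad structure already known to exist, whereas here the description supplies the structure. In closed categories, monads of measures or distributions have been studied through double dualization and adjunctions by Kock \cite{K}, Lucyshyn-Wright \cite{LW2} and Peterseim \cite{P}, and the last two treat Pettis-type integrals in those settings. Two steps are retained from \cite{LW1}: obtaining bounded convex sets as images under the structure map, and testing the algebra laws of a Banach space against its functionals. What we contribute is a class of operators that captures the supports and the bornology of \cite{LW1} exactly, and the short proof that results.

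\section{The setting: Measures of bounded support}

We recall the definitions of \cite{LW1}. All scalars are real, and $[E]$ denotes the characteristic function of a set $E$.

\begin{DefSub}
A \textit{bornology} on a set is a family of subsets, called \textit{bounded}, that contains the finite subsets and is closed under subsets and finite unions. An object of $\BornMeas$ is a set with a sigma-algebra and a bornology. A \textit{morphism} is a measurable map that is \textit{bornological}, i.e.\ sends bounded sets to bounded sets. We give $\RR$ its Borel sets and its usual bounded sets. A product $X \times Y$ has the product sigma-algebra, and its bounded sets are the subsets of products of bounded sets.
\end{DefSub}

\begin{DefSub}\label{def:MX}
Let $X \in \BornMeas$. A finite signed measure $\mu$ on $X$ is \textit{supported by} a subset $B$ if there is a finite signed measure $\nu$ on the trace sigma-algebra of $B$ with $\mu(E) = \nu(E \cap B)$ for all measurable $E \subs X$. Write $|\mu|$ for the variation of $\mu$, and $\|\mu\| = |\mu|(X)$. For bounded $B \subs X$ and $\gamma \gt 0$, put
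$$M(B,\gamma) := \{\mu \mid \text{$\mu$ is supported by $B$ and $\|\mu\| \lt \gamma$}\}.$$
The vector space $MX$ is the union of these sets. A subset of $MX$ is bounded if it lies in one of them, and the sigma-algebra of $MX$ is generated by the maps $\Ev_E:\mu \mapsto \mu(E)$, for $E \subs X$ measurable.
\end{DefSub}

The next lemma is the signed form of a classical fact about thick subsets \cite[\S 17]{Ha}.

\begin{LemSub}\label{thm:support}
A finite signed measure $\mu$ is supported by $B$ iff $\mu(E) = 0$ for every measurable $E$ disjoint from $B$.
\end{LemSub}
\begin{proof}
Necessity is clear. Conversely, $\nu(E \cap B) := \mu(E)$ is well defined, because if $E \cap B = E' \cap B$ then $E \setminus E'$ and $E' \setminus E$ miss $B$. It is countably additive, because disjoint traces $E_n \cap B$ are also the traces of the disjoint sets $E_n \setminus \bigcup_{i<n}E_i$.
\end{proof}

\section{The correspondence: Families of measures as operators}

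\begin{DefSub}
Let $FX$ be the vector space of morphisms $X \to \RR$. For $f \in FX$ and bounded $B \subs X$, put $\|f\|_B := \sup_{x \in B}|f(x)|$, with $\|f\|_\emptyset = 0$. We say that $f_n \to f$ \textit{boundedly} in $FX$ if $f_n \to f$ pointwise and $\sup_n\|f_n\|_B < \infty$ for each bounded $B$. Every $f \in FX$ is such a limit of simple functions, since the usual simple approximants satisfy $|f_n| \lt |f|$.
\end{DefSub}

\begin{LemSub}\label{thm:functionals}
Let $B \subs X$ be bounded and $\gamma \gt 0$. Integration is a bijection from $M(B,\gamma)$ onto the set of linear maps $L:FX \to \RR$ such that
\begin{enumerate}
\item[\textnormal{(a)}] $|Lf| \lt \gamma\|f\|_B$ for all $f \in FX$, and
\item[\textnormal{(b)}] $Lf_n \to Lf$ whenever $f_n \to f$ boundedly.
\end{enumerate}
Its inverse is given by $\mu(E) = L[E]$.
\end{LemSub}
\begin{proof}
Let $\mu \in M(B,\gamma)$. A measurable set disjoint from $B$ is $|\mu|$-null, since $\mu$ vanishes on all its measurable subsets. Applying this to $\{x \mid |f(x)| > \|f\|_B\}$, we see that each $f \in FX$ satisfies $|f| \lt \|f\|_B$ almost everywhere for $|\mu|$. Hence $f$ is integrable, $Lf := \int f\,d\mu$ satisfies (a), and the Dominated Convergence Theorem gives (b). Clearly $\mu(E) = L[E]$.

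Conversely, given $L$, put $\mu(E) := L[E]$. This is countably additive by linearity and (b). By (a) it vanishes on measurable sets disjoint from $B$, and a Hahn decomposition $(P,N)$ gives $\|\mu\| = L([P]-[N]) \lt \gamma$. So $\mu \in M(B,\gamma)$, by \ref{thm:support}. Now $L$ and integration against $\mu$ agree on simple functions and both satisfy (b), so they are equal.
\end{proof}

From now on we identify $\mu \in MX$ with its functional, and write $\mu(f) = \int f\,d\mu$.

\begin{DefSub}\label{def:operator}
Let $T,X \in \BornMeas$. An \textit{operator} is a linear map $K:FX \to FT$ such that
\begin{enumerate}
\item[(A)] for each bounded $A \subs T$ there are a bounded $B \subs X$ and a $\gamma \gt 0$ with $\|Kf\|_A \lt \gamma\|f\|_B$ for all $f \in FX$, and
\item[(B)] $Kf_n \to Kf$ pointwise whenever $f_n \to f$ boundedly.
\end{enumerate}
By (A), the convergence $Kf_n \to Kf$ in (B) is again bounded. Hence composites of operators are operators, as are linear combinations. Each morphism $g:T \to X$ gives an operator $Fg:f \mapsto f \circ g$, since $\|f \circ g\|_A = \|f\|_{g(A)}$.
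\end{DefSub}

\begin{PropSub}\label{thm:correspondence}
The equation
$$(Kf)(t) = k(t)(f) \qquad (t \in T,\; f \in FX)$$
defines a bijection between morphisms $k:T \to MX$ and operators $K:FX \to FT$.
\end{PropSub}
\begin{proof}
Let $k$ be a morphism. If $A \subs T$ is bounded, then $k(A)$ lies in some $M(B,\gamma)$, so \ref{thm:functionals}(a) gives (A); in particular each $Kf$ is bornological. Condition (B) is \ref{thm:functionals}(b) for each $k(t)$. The functions $K[E] = \Ev_E \circ k$ are measurable, so $Kf$ is measurable for simple $f$, and then for all $f \in FX$ by (B).

Conversely, let $K$ be an operator, and let $A,B,\gamma$ be as in (A). For each $t \in A$, the functional $k(t):f \mapsto (Kf)(t)$ belongs to $M(B,\gamma)$, by \ref{thm:functionals}. As the bounded sets cover $T$, this defines a bornological map $k:T \to MX$. It is measurable because each $\Ev_E \circ k = K[E]$ is.
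\end{proof}

\section{The monad}

\begin{RemSub}\label{rem:adjunction}
We recall how a monad arises from a functor $J:\A \to \K$ \cite[\S IV.1, \S VI.1]{ML}. Suppose that for each $X \in \K$ we have an object $RX \in \A$ and bijections $\K(JT,X) \cong \A(T,RX)$ natural in $T$. Let $\varepsilon_X:JRX \to X$ correspond to $1_{RX}$, and for an arrow $K:X \to Y$ of $\K$ let $RK$ correspond to the composite $JRX \to X \to Y$ of $\varepsilon_X$ and $K$. Then $R$ is a functor right adjoint to $J$. Thus $RJ$ is a monad, whose unit at $X$ corresponds to $1_{JX}$ and whose multiplication at $X$ is $R\varepsilon_{JX}$.
\end{RemSub}

\begin{ThmSub}\label{thm:monad}
The formulas
$$Mg(\mu)(E) = \mu(g^{-1}(E)), \qquad \delta_X(x)(E) = [E](x), \qquad \kappa_X(\M)(E) = \int \Ev_E\,d\M$$
define a monad $\MM = (M,\delta,\kappa)$ on $\BornMeas$. Moreover, for $f \in FX$ the map $f^\sharp:\mu \mapsto \mu(f)$ is a morphism $MX \to \RR$, and
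\begin{equation}\label{eq:formulas}
Mg(\mu)(f) = \mu(f \circ g), \qquad \delta_X(x)(f) = f(x), \qquad \kappa_X(\M)(f) = \M(f^\sharp)
\end{equation}
for all morphisms $g:T \to X$ and all $\mu \in MT$, $x \in X$, $\M \in MMX$.
\end{ThmSub}
\begin{proof}
Let $\K$ be the category with the objects of $\BornMeas$ in which an arrow $T \to X$ is an operator $FX \to FT$. Let $J:\BornMeas \to \K$ be the identity on objects, with $Jg = Fg$. Proposition \ref{thm:correspondence} gives bijections
$$\K(JT,X) \cong \BornMeas(T,MX).$$
They are natural in $T$, since if $k$ corresponds to $K$ then $k \circ g$ corresponds to $Fg \circ K$. So \ref{rem:adjunction} yields a monad $RJ$ with $RJX = MX$.

It remains to read off its structure. The operator $\varepsilon_X:FX \to FMX$ corresponding to $1_{MX}$ is $f \mapsto f^\sharp$; in particular $f^\sharp$ is a morphism. For an operator $K:FX \to FT$, the morphism $RK:MT \to MX$ corresponds to $f \mapsto (Kf)^\sharp$, so that
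$$RK(\mu) = \mu \circ K.$$
Taking $K = Fg$ gives the first formula of \eqref{eq:formulas} for the functor $RJ$, and taking $K = \varepsilon_X$ gives the third for its multiplication. The unit corresponds to the identity operator, which gives the second. For $f = [E]$ we have $f^\sharp = \Ev_E$, and \eqref{eq:formulas} becomes the stated definition of $M$, $\delta$ and $\kappa$.
\end{proof}

\section{$\MM$-algebras as convex bornological vector spaces}

\begin{DefSub}
An \textit{$\MM$-algebra} is an object $X$ with a morphism $c:MX \to X$ such that $c \circ \delta_X = 1_X$ and $c \circ \kappa_X = c \circ Mc$. A \textit{homomorphism} $(X,c) \to (X',c')$ is a morphism $h$ with $h \circ c = c' \circ Mh$. The \textit{integral} of a morphism $f:T \to X$ against $\mu \in MT$ is $\int f\,d\mu := c(Mf(\mu))$. We abbreviate $\delta_X(x)$ to $\delta_x$.
\end{DefSub}

\begin{ThmSub}\label{thm:algebras}
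An $\MM$-algebra $(X,c)$ has a unique vector space structure for which $c$ is linear. With this structure,
\begin{enumerate}
\item addition $X \times X \to X$ and scalar multiplication $\RR \times X \to X$ are morphisms;
\item every bounded set lies in a bounded convex set;
\item homomorphisms are linear;
\item $\int f\,d\mu$ is linear in $\mu$ and in $f$.
\end{enumerate}
\end{ThmSub}
\begin{proof}
The maps $Mg$ and $\kappa_X$ are linear, by \eqref{eq:formulas}. For $\mu,\nu \in MX$ and $a,b \in \RR$, evaluating $c \circ \kappa_X = c \circ Mc$ at $a\delta_\mu + b\delta_\nu$ gives
$$c(a\mu + b\nu) = c\bigl(a\delta_{c(\mu)} + b\delta_{c(\nu)}\bigr).$$
Thus $c(a\mu+b\nu)$ depends on $\mu,\nu$ only through $c(\mu),c(\nu)$. Since $c$ is surjective, it makes $X$ a quotient vector space of $MX$ in exactly one way, with $ax+by = c(a\delta_x+b\delta_y)$.

(1) The maps $(x,y) \mapsto \delta_x+\delta_y$ and $(a,x) \mapsto a\delta_x$ are measurable, as one sees on applying $\Ev_E$. They send $B \times B$ into $M(B,2)$ and $[-\gamma,\gamma] \times B$ into $M(B,\gamma)$, respectively. So they are morphisms, and so are their composites with $c$.

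(2) A bounded set $B$ lies in $c(M(B,1))$, which is bounded and convex.

(3) For a homomorphism $h$, the map $h \circ c = c' \circ Mh$ is linear, and $c$ is a linear surjection.

(4) Linearity in $\mu$ is clear. Given morphisms $f,g:T \to X$, the operator $aFf+bFg$ corresponds to the morphism $k:t \mapsto a\delta_{f(t)}+b\delta_{g(t)}$, and $c \circ k = af+bg$. For $u \in FX$, \eqref{eq:formulas} gives $\kappa_X(Mk(\mu))(u) = \mu(u^\sharp \circ k) = a\mu(u \circ f)+b\mu(u \circ g)$. Hence
$$\int (af+bg)\,d\mu = c\bigl(Mc(Mk(\mu))\bigr) = c\bigl(\kappa_X(Mk(\mu))\bigr) = c\bigl(aMf(\mu)+bMg(\mu)\bigr),$$
which is $a\int f\,d\mu + b\int g\,d\mu$.
\end{proof}

\section{Banach spaces as $\MM$-algebras}

\begin{DefSub}
We regard a Banach space $X$ as an object of $\BornMeas$ by means of its norm-bounded sets and its \textit{weak sigma-algebra}, which is generated by the functionals in the dual $X^*$. Thus $X^* \subs FX$, and a map into $X$ is measurable iff it is \textit{weakly measurable}, i.e.\ iff its composite with each $\varphi \in X^*$ is measurable.

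Let $f:T \to X$ be a bounded weakly measurable map on a measurable space, and $\mu$ a finite signed measure on $T$. A \textit{Pettis integral} of $f$ against $\mu$ is a vector $x$ with $\varphi(x) = \int \varphi \circ f\,d\mu$ for all $\varphi \in X^*$. There is at most one, since $X^*$ separates points. We say that $X$ \textit{has enough Pettis integrals} if there is one for all such $T$, $f$ and $\mu$.
\end{DefSub}

\begin{ThmSub}\label{thm:pettis}
Let $X$ be a Banach space with enough Pettis integrals. Then for each $\mu \in MX$ there is a unique $c(\mu) \in X$ with
\begin{equation}\label{eq:pettis}
\varphi(c(\mu)) = \mu(\varphi) \qquad (\varphi \in X^*),
\end{equation}
and $(X,c)$ is an $\MM$-algebra, whose integrals are the Pettis integrals.
\end{ThmSub}
\begin{proof}
By \ref{def:MX}, $\mu = M\iota(\nu)$ for the inclusion $\iota:B \to X$ of a bounded set and a finite signed measure $\nu$ on $B$. The Pettis integral of $\iota$ against $\nu$ satisfies \eqref{eq:pettis}, because $\nu(\varphi \circ \iota) = \mu(\varphi)$ by \eqref{eq:formulas}. Uniqueness holds because $X^*$ separates points.

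Equation \eqref{eq:pettis} says that $\varphi \circ c = \varphi^\sharp$, so $c$ is measurable. It is bornological, since for $\mu \in M(B,\gamma)$ the Hahn--Banach Theorem and \ref{thm:functionals}(a) give
$$\|c(\mu)\| = \sup_{\|\varphi\| \lt 1}|\mu(\varphi)| \lt \gamma\sup_{x \in B}\|x\|.$$
For $\varphi \in X^*$, \eqref{eq:formulas} and \eqref{eq:pettis} give $\varphi(c(\delta_x)) = \varphi(x)$ and
$$\varphi\bigl(c(\kappa_X(\M))\bigr) = \M(\varphi^\sharp) = \M(\varphi \circ c) = \varphi\bigl(c(Mc(\M))\bigr),$$
which are the two algebra laws. Likewise $\varphi(c(Mf(\mu))) = \mu(\varphi \circ f)$ for each morphism $f:T \to X$ and $\mu \in MT$, which is the last assertion.
\end{proof}

The existence of the integrals in the following corollary is classical \cite{Pe}, \cite[Ch.~II]{DU}. We include the usual argument for completeness.

\begin{CorSub}\label{thm:examples}
Reflexive Banach spaces and separable Banach spaces have enough Pettis integrals, and so are $\MM$-algebras.
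\end{CorSub}
\begin{proof}
Let $f:T \to X$ be bounded and weakly measurable, and $\mu$ a finite signed measure on $T$. Then $\Lambda(\varphi) := \int \varphi \circ f\,d\mu$ defines an element of $X^{**}$, and we must show that $\Lambda$ lies in the closed subspace $X$. For reflexive $X$ there is nothing to prove.

Suppose that $(x_n)$ is dense in $X$. Choose $\varphi_n \in X^*$ with $\|\varphi_n\| \lt 1$ and $\varphi_n(x_n) = \|x_n\|$. Then $\|x\| = \sup_n|\varphi_n(x)|$ for all $x$, so each function $t \mapsto \|f(t)-x_n\|$ is measurable. Given $\eta > 0$, let $E_n$ be the set of those $t$ for which $n$ is the least index with $\|f(t)-x_n\| < \eta$. These sets form a measurable partition of $T$. The $x_n$ with $E_n \neq \emptyset$ form a bounded set, so $y := \sum_n \mu(E_n)x_n$ converges absolutely, and
$$|\Lambda(\varphi)-\varphi(y)| \lt \sum_n \int_{E_n}|\varphi(f(t)-x_n)|\,d|\mu|(t) \lt \eta\,\|\mu\|\,\|\varphi\|.$$
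Thus $\Lambda$ is within $\eta\|\mu\|$ of $X$ for every $\eta > 0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Av}
T.~Avery, \emph{Codensity and the Giry monad}, J. Pure Appl. Algebra \textbf{220} (2016), 1229--1251; arXiv:1410.4432.

\bibitem{DU}
J.~Diestel and J.~J. Uhl, Jr., \emph{Vector measures}, American Mathematical Society, 1977.

\bibitem{G}
M.~Giry, \emph{A categorical approach to probability theory}, Lecture Notes in Math., vol. 915, Springer, 1982, pp.~68--85.

\bibitem{Ha}
P.~R. Halmos, \emph{Measure theory}, Van Nostrand, 1950.

\bibitem{J1}
B.~Jacobs, \emph{Measurable spaces and their effect logic}, Proc. 28th ACM/IEEE Symposium on Logic in Computer Science, 2013, pp.~83--92.

\bibitem{J2}
B.~Jacobs, \emph{A recipe for state-and-effect triangles}, Log. Methods Comput. Sci. \textbf{13} (2017), no.~2; arXiv:1703.09034.

\bibitem{K}
A.~Kock, \emph{Monads and extensive quantities}, arXiv:1103.6009, 2011.

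\bibitem{Ko}
D.~Kozen, \emph{A probabilistic PDL}, J. Comput. System Sci. \textbf{30} (1985), 162--178.

\bibitem{Ku}
M.~Kunze, \emph{A Pettis-type integral and applications to transition semigroups}, Czechoslovak Math. J. \textbf{61} (2011), 437--459.

\bibitem{LW1}
R.~B.~B. Lucyshyn-Wright, \emph{Algebraic theory of vector-valued integration}, Adv. Math. \textbf{230} (2012), 552--576. Statement numbers refer to arXiv:1108.2913.

\bibitem{LW2}
R.~B.~B. Lucyshyn-Wright, \emph{Riesz-Schwartz extensive quantities and vector-valued integration in closed categories}, Ph.D. thesis, York University, 2013; arXiv:1307.8088.

\bibitem{ML}
S.~Mac~Lane, \emph{Categories for the working mathematician}, 2nd ed., Springer, 1998.

\bibitem{P}
B.~Peterseim, \emph{On monadic vector-valued integration}, Master's thesis, arXiv:2403.19681, 2024.

\bibitem{Pe}
B.~J. Pettis, \emph{On integration in vector spaces}, Trans. Amer. Math. Soc. \textbf{44} (1938), 277--304.

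\bibitem{S}
K.~Sturtz, \emph{Categorical probability theory}, arXiv:1406.6030, 2014.

\end{thebibliography}

\end{document}
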